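\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The exact coupling of graviton spin to a uniform gravitomagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graviton spin-gravitomagnetic (S-G) coupling is worked out for the uniform field of the G\"odel universe, with no expansion in the field strength $\Omega$ or in the wavelength. We solve the linearized Einstein-Euler equations in gauge-invariant form for any sound speed, and obtain all nonzero normalizable frequencies as roots of explicit polynomials. The known helicity splitting is the short-wave limit of this spectrum. At long wavelengths the branch $\omega^3=k^2(\omega+2\Omega)$ grows exponentially for $0<k^2<\Omega^2/3$, whatever the equation of state. For dust we identify every growing normalizable mode.
\end{abstract}
\maketitle

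Mashhoon's spin-rotation coupling \cite{M88} was carried over to gravitons by Shen \cite{Shen}, who singled out the cubic term $g_{0m}\dot g_{0n}(\partial_m g_{0n}-\partial_n g_{0m})$ in the weak-field Einstein Lagrangian. That term depends on the gauge and gives no spectrum. Ramos and Mashhoon \cite{RM} then found the frequency shift $\mp2\Omega\cos\theta$ for short waves at an angle $\theta$ to the field. Later work on the spin Hall effect \cite{AJOR,IMY} and on post-eikonal phases \cite{Almeida} also expands in the wavelength. Black-hole perturbation theory \cite{Teukolsky} needs no such expansion, but it does not give the frequencies in closed form.

For scalar, electromagnetic and Dirac fields an exact answer is available in the G\"odel universe \cite{Godel}, where the gravitomagnetic field is uniform and the spectrum consists of Landau levels \cite{M75,Hiscock,DFS,MMO}. The graviton is harder, because the fluid that supports the field responds to the wave. Silk \cite{Silk} studied density perturbations of this universe. Barrow and Tsagas \cite{BT} found Jeans-type criteria under simplifying assumptions. They also found neutral stability for gravitational waves obeying additional constraints, one of which is that the shear has no component along the rotation axis. To our knowledge the full equations have not been solved. We solve them in this note, and so obtain the S-G coupling at every wavelength and field strength.

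The background is
\begin{equation}
ds^2=-\Big(dt-\frac{dx}{\Omega y}\Big)^2+\frac{dx^2+dy^2}{2\Omega^2y^2}+dz^2,\qquad y>0,
\label{bg}
\end{equation}
with a perfect fluid at rest, $4\pi G(\rho+p)=\Omega^2$ and $\Lambda=-4\pi G(\rho-p)$. The fluid has vorticity $\Omega$ along $z$. Its squared sound speed $\tau=c_s^2\in[0,1]$ is arbitrary. We put $\Omega=1$ until the final result, and consider perturbations proportional to $e^{-i\omega t+ikz+i\xi x}$, with $k$ and $\xi\neq0$ real and $\omega\neq0$ complex. By complex conjugation we may take $\xi>0$.

We first fix the gauge. The entropy per particle is advected, so it is unperturbed when $\omega\ne0$. Let $u$ be the fluid velocity and $\mu$ the enthalpy per particle, normalized to $1$ in the background. A gauge vector $\zeta$ changes $\delta(u/\mu)$ by $i\omega\zeta$. Hence exactly one gauge has $u/\mu=\partial_t$. The Euler equation $\iota_u\,d(\mu u^\flat)=0$ then says that the one-form $\mu u^\flat$ is independent of $t$, so it is unperturbed. The metric is therefore
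\begin{equation}
ds^2=-N^2(dt+A)^2+\gamma_{ij}dx^idx^j,\qquad A=-dx/y,\qquad N=1/\mu .
\end{equation}
Write $h_{ij}=\delta\gamma_{ij}$ and $h=h^i{}_i$. Particle conservation gives $\delta\ln(\text{particle density})=-h/2$, and so
\begin{equation}
4\pi G\,\delta\rho=-h/2,\qquad \delta N=\tau h/2 .
\label{fluid}
\end{equation}
The fluid equations now hold identically. Since no gauge freedom remains, the six $h_{ij}$ are gauge-invariant unknowns.

\subsection{$\delta R_{uu}$, $\delta R_{iu}$ and $\delta R_{ij}$}

We use the standard splitting along the fluid lines, with the frame $u=N^{-1}\partial_t$, $D_i=\partial_i-A_i\partial_t$. Let $q_{ij}$ be the background metric of the $(x,y)$ plane and $\epsilon=dx\wedge dy/2y^2$ its area form. Put
\[
\theta_{ij}=\dot\gamma_{ij}/2N,\qquad \Omega_{ij}=N\epsilon_{ij},\qquad a_i=D_i\ln N,\qquad B_{ij}=\theta_{ij}+\Omega_{ij}.
\]
Then $[D_i,D_j]=2\Omega_{ij}u$ and $[u,D_i]=a_iu$. The spacetime connection $\hat\nabla$ is
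\[
\hat\nabla_iD_j=\Gamma^l_{ij}D_l+B_{ij}u,\qquad
\hat\nabla_iu=B_i{}^jD_j,\qquad
\hat\nabla_uD_i=B_i{}^jD_j+a_iu,\qquad
\hat\nabla_uu=a^iD_i ,
\]
where $\Gamma^l_{ij}$ is the Christoffel symbol of $\gamma_{ij}$ formed with $D_i$. Let $\nabla_i$ be the derivative built from $D_i$ and $\Gamma$, and let
\[
\mathcal R_{ij}=D_l\Gamma^l_{ij}-D_i\Gamma^l_{lj}+\Gamma^l_{lm}\Gamma^m_{ij}-\Gamma^l_{im}\Gamma^m_{lj}.
\]
With $\Theta=\theta^i{}_i$, contraction of the curvature gives
\begin{align}
R_{uu}&=-u(\Theta)-\theta_{ij}\theta^{ij}+\Omega_{ij}\Omega^{ij}+\nabla_ia^i+a_ia^i,\nonumber\\
R_{iu}&=\nabla_lB_i{}^l-D_i\Theta+2\Omega_{il}a^l,\\
R_{ij}&=\mathcal R_{(ij)}+u(\theta_{ij})+\Theta\theta_{ij}-2\theta_{il}\theta_j{}^l+2\Omega_{il}\Omega_j{}^l-\nabla_{(i}a_{j)}-a_ia_j .\nonumber
\end{align}
Einstein's equations set these equal to $4\pi G(\rho+3p)-\Lambda$, $0$ and $[\Lambda+4\pi G(\rho-p)]\gamma_{ij}$, respectively. We linearize them using (\ref{fluid}) and $\delta\mathcal R_{ij}=\nabla_l\delta\Gamma^l_{ij}-\nabla_i\delta\Gamma^l_{lj}$:
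\begin{gather}
-\ddot h+\tau\nabla^2h+(1+7\tau)h-4q^{ij}h_{ij}=0,\label{Luu}\\
\nabla^l\big[\dot h_{il}-\dot h\gamma_{il}+(1+3\tau)h\epsilon_{il}-2h_i{}^m\epsilon_{ml}-2\epsilon_{im}h^m{}_l\big]=0,\label{Lui}\\
\ddot h_{ij}-\nabla^2h_{ij}+2\nabla^l\nabla_{(i}h_{j)l}-(1+\tau)\nabla_{(i}\nabla_{j)}h
+4\tau hq_{ij}-4\epsilon_{il}\epsilon_{jm}h^{lm}+(1-\tau)h\gamma_{ij}=0.\label{Lij}
\end{gather}

The S-G coupling sits in the third term of (\ref{Lij}). Commuting its derivatives produces $4\Omega\,\epsilon_{l(i}\dot h_{j)}{}^l$. This is the term that one gets by adding
\begin{equation}
\mathcal L_{\rm s-g}=\frac{\Omega}{16\pi G}\,\epsilon^{il}h_{ij}\dot h_l{}^j ,
\end{equation}
the product of $\Omega$ and the spin density, to the kinetic term $\dot h_{ij}\dot h^{ij}/64\pi G$. For dust our gauge leaves $g_{0m}$ unperturbed. The expression of Ref.~\cite{Shen} therefore vanishes on all the dust modes below, although their helicities are split.

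Now introduce $e_\pm=y(D_x\pm iD_y)$, so that $q_{+-}=1$ and $\epsilon_{+-}=-i$. Write
\[
h_{\pm\pm}=P_\pm,\qquad h_{\pm z}=iU_\pm,\qquad h_{+-}=T,\qquad h_{zz}=h-2T .
\]
The weight $s$ of a component is its number of $+$ indices minus its number of $-$ indices. On the $y$-dependent amplitude of a component of weight $s$, with $b=s-\omega$,
\begin{equation}
\nabla_\pm=i(\xi y\pm y\partial_y+b),\qquad
\nabla_\mp\nabla_\pm=-[\,C+b(b\pm1)\,],\qquad
C=-y^2\partial_y^2+\xi^2y^2+2b\,\xi y .
\label{ladder}
\end{equation}
Here $\nabla_\pm$ changes the weight by $\pm1$. Thus $[\nabla_+,\nabla_-]=2b$, and $C$ commutes with $\nabla_\pm$. We define
\begin{equation}
L=C+\omega^2,\qquad w=\omega^2-k^2-2L,\qquad J=\omega^2-\tau(k^2+2L)+1+7\tau .
\label{defs}
\end{equation}
On scalars $\nabla_\mp\nabla_\pm=-(L\mp\omega)$, and $w$ is the scalar wave operator.

\medskip\noindent{\bf THE RESULT}:

With $F=(1+3\tau)h-4T$, the components of (\ref{Luu})--(\ref{Lij}) are
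\begin{align}
(uu):\quad& Jh=8T,\label{uu}\\
(uz):\quad& (\omega+2)\nabla_-U_++(\omega-2)\nabla_+U_-=2k\omega T,\label{uz}\\
(u\pm):\quad& \omega\nabla_\mp P_\pm-k(\omega\mp2)U_\pm=\nabla_\pm[\omega(h-T)\mp F],\label{upm}\\
(zz):\quad& 2k(\nabla_-U_++\nabla_+U_-)=(2L-\omega^2-k^2)(h-2T)+[(1+\tau)k^2+1-\tau]h,\label{zz}\\
(\pm z):\quad& \nabla_\pm(\nabla_\pm U_\mp-\nabla_\mp U_\pm)+k\nabla_\mp P_\pm-k\nabla_\pm(T+\tau h)=\omega^2U_\pm,\label{pmz}\\
(\pm\pm):\quad& (k^2-\omega^2\pm2\omega)P_\pm-2k\nabla_\pm U_\pm+\nabla_\pm^2[2T-(1+\tau)h]=0,\label{pmpm}
\end{align}
together with a $(+-)$ component, which the next subsection shows to be redundant.

\subsection{$\nabla_\mp U_\pm$ and $\nabla_\mp P_\pm$}

Let $\mathcal E_{\mu\nu}$ be the linearization of $G_{\mu\nu}+\Lambda g_{\mu\nu}-8\pi GT_{\mu\nu}$. It is divergence-free because the fluid equations hold. Suppose that (\ref{uu})--(\ref{upm}) are satisfied, so that $\mathcal E_{iu}=0$. The $u$ component of the divergence gives $\omega\mathcal E_{uu}=0$, and (\ref{uu}) then makes $\mathcal E$ traceless. Hence $\mathcal E_{+-}=-\mathcal E_{zz}/2$. The other components of the divergence read
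\begin{equation}
\nabla_-\mathcal E_{+z}+\nabla_+\mathcal E_{-z}+ik\mathcal E_{zz}=0,\qquad
\nabla_\mp\mathcal E_{\pm\pm}-\tfrac12\nabla_\pm\mathcal E_{zz}+ik\mathcal E_{\pm z}=0 .
\label{bianchi}
\end{equation}

We now eliminate $U_\pm$ and $P_\pm$. Equation (\ref{uz}) holds if and only if
\begin{equation}
\nabla_\mp U_\pm=kT\mp(\omega\mp2)\chi
\label{chi}
\end{equation}
for some scalar $\chi$. Insert this in (\ref{zz}) and use (\ref{uu}). The outcome is
\begin{equation}
4k\chi=(w-4)T+[(1-\tau)L+1+3\tau]h .
\label{II}
\end{equation}
Next insert (\ref{chi}) and (\ref{upm}) in (\ref{pmz}). With $H=(1-\tau)h-2T$ and $N_\pm=\omega^3-k^2(\omega\mp2)$, this gives
\begin{equation}
N_\pm U_\pm=\nabla_\pm[\pm2\omega^2\chi+k(\omega H\mp F)] .
\label{NU}
\end{equation}
Applying $\nabla_\mp$, we obtain
\begin{equation}
N_\pm[\pm(\omega\mp2)\chi-kT]=(L\mp\omega)[\pm2\omega^2\chi+k(\omega H\mp F)] .
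\label{pair}
\end{equation}
The sum of these two equations is $2k\omega$ times (\ref{II}). Their difference is
\begin{equation}
(\omega^2w-4k^2)\chi=2k(2\omega^2-w)T-k[(1+3\tau)L+(1-\tau)\omega^2]h .
\label{III}
\end{equation}
Equations (\ref{uu}), (\ref{II}) and (\ref{III}) are a $3\times3$ system for $(\chi,T,h)$ whose entries are polynomials in $L$. Up to sign, its determinant is
\begin{align*}
\mathcal D={}&J\,[\omega^2w(w-4)+4k^2(w+4-4\omega^2)]+8\omega^2w\,[(1-\tau)L+1+3\tau]\\
&+32k^2[4\tau L+(1-\tau)\omega^2-1-3\tau].
\end{align*}

\medskip\noindent{\bf THE RESULT}:

Substituting $2L=\omega^2-k^2-w$, we find that $\chi$, $T$ and $h$ are annihilated by
\begin{equation}
\mathcal D=(w^2-16k^2)\,\mathcal S+4(1-\tau)\big[(\omega^2+k^2)w-4k^2(\omega^2+1)\big]-16\tau k^2w,
\label{D}
\end{equation}
where $\mathcal S=(1-\tau)\omega^2(\omega^2-3)+\tau(\omega^2w+4\omega^2+4k^2)$.

As a check, treat $K^2=k^2+2L$ as a large number, with $\omega$, $\tau K^2$ and $\cos\theta=k/K$ fixed. Then $\mathcal D=0$ becomes
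\[
\omega^4-(3+\tau K^2)\omega^2+4(\tau K^2-1)\cos^2\theta=0 .
\]
This is Chandrasekhar's Newtonian relation for a rotating self-gravitating medium \cite{Chandra}, with $4\pi G\rho=\Omega^2$.

\subsection{$L=(2n+1)\omega-n(n+1)$}

By a {\it mode} we mean a nonzero solution whose amplitudes, with all their $\nabla_\pm$ derivatives, lie in $L^2(dy/y^2)$. The scaling isometry of the $(x,y)$ plane changes $\xi$ and leaves $\omega$ fixed. Superposing over $\xi$ thus gives solutions of the same frequency that are square-integrable on the plane transverse to the field.

As a polynomial in $w$, $\mathcal D$ is never identically zero. For $\tau>0$ its cubic coefficient is $\tau\omega^2$. For $\tau=0$ the quadratic coefficient is nonzero unless $\omega^2=3$, and then the linear one is nonzero. By (\ref{chi}), (\ref{upm}) and (\ref{ladder}), the components $U_\pm$ and $P_\pm$ are also annihilated by nonzero polynomials in $L$. The powers of $L$ applied to a mode therefore span a finite-dimensional space of modes, which contains an eigenvector. So every mode frequency occurs in a mode on which $C=\nu(1-\nu)$ is a number, and we may take ${\rm Re}\,\nu\ge1/2$.

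This eigenvalue problem is the hyperbolic Landau problem \cite{Comtet,DFS}, here with a complex field. By (\ref{ladder}) it is Whittaker's equation, and the solution that decays at large $y$ is $W_{\omega-s,\nu-1/2}(2\xi y)$. If ${\rm Re}\,\nu=1/2$, no nonzero solution is square-integrable at $y=0$. If ${\rm Re}\,\nu>1/2$, the non-normalizable term $y^{1-\nu}$ has a coefficient proportional to $1/\Gamma(\nu-\omega+s)$, which must vanish. Hence $\nu=\omega-n$ for an integer $n\ge-2$, and
\begin{equation}
{\rm Re}\,\omega>n+\tfrac12,\qquad L=(2n+1)\omega-n(n+1).
\label{level}
\end{equation}
Components of weight $s>n$ vanish. Each of the others is a multiple of one function $f_s$, equal to $y^{\omega-n}e^{-\xi y}$ times a polynomial of degree $n-s$. We have $\nabla_+f_n=0$ and
\[
\nabla_-\nabla_+f_s=-(n-s)(2\omega-n-s-1)f_s .
\]
By (\ref{level}) this coefficient is nonzero for $s<n$. So for $s<n$ the maps $\nabla_\pm$ between $f_s$ and $f_{s+1}$ are invertible. Equations of weight greater than $n$ hold trivially. There are five cases.

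(i) $n\ge2$. Equations (\ref{chi}) and (\ref{upm}) determine $U_\pm$ and $P_\pm$ from $(\chi,T,h)$, so a mode requires $\mathcal D=0$. Conversely, take a nonzero solution of the $3\times3$ system and define $U_\pm$ and $P_\pm$ in this way. Then (\ref{zz}) and (\ref{pair}) hold, and (\ref{pair}) is equivalent to (\ref{pmz}). Now (\ref{bianchi}) gives $\nabla_\mp\mathcal E_{\pm\pm}=0$, and hence $\mathcal E_{\pm\pm}=0$.

(ii) $n=1$. Here $P_+=0$. Write $U_+=\nabla_+\alpha$, so that $2(\omega-1)\alpha=(\omega-2)\chi-kT$. The $(+z)$ equation is $2\omega\chi=\omega^2\alpha+k(T+\tau h)$. Eliminating $\chi$, and adding the $(u+)$ equation, we get
\[
\omega v\,\alpha=k[(\omega+2)T-\tau(\omega-2)h],\qquad
k(\omega-2)\alpha=(\omega-4)T+(1+3\tau-\omega)h,
\]
where $v=\omega^2-6\omega+4$. Together with (\ref{uu}), these have the determinant
\begin{equation}
\mathcal D_1=\omega v\,[(\omega-4)J+8(1+3\tau-\omega)]-k^2(\omega-2)[(\omega+2)J-8\tau(\omega-2)] .
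\label{D1}
\end{equation}
Conversely, given a solution, define $U_-$ and $P_-$ by (\ref{chi}) and (\ref{upm}). Then (\ref{bianchi}) shows in turn that $\mathcal E_{zz}$, $\mathcal E_{-z}$ and $\mathcal E_{--}$ vanish.

(iii) $n=0$. Here $P_+=U_+=0$, so $(\omega-2)\chi=kT$. Together with (\ref{uu}) and (\ref{II}), this has the determinant
\begin{equation}
\mathcal D_0=J\,[(\omega-2)(w-4)-4k^2]+8(\omega-2)[(1-\tau)\omega+1+3\tau] .
\label{D0}
\end{equation}
Define $U_-$ and $P_-$ as before. Then (\ref{bianchi}) supplies the $(-z)$ and $(--)$ equations.

(iv) $n=-1$. Only $U_-$ and $P_-$ survive. Equation (\ref{upm}) fixes $P_-$, equation (\ref{NU}) becomes $N_-=0$, and (\ref{bianchi}) supplies the $(--)$ equation.

(v) $n=-2$. Only $P_-$ survives, and (\ref{pmpm}) gives $\omega^2+2\omega=k^2$.

\medskip\noindent{\bf THE RESULT}:

A number $\omega\neq0$ is a mode frequency if and only if, for some integer $n\ge-2$ with ${\rm Re}\,\omega>n+\frac12$, it solves the equation of level $n$:
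\begin{equation}
\begin{array}{ll}
n\ge2: & \mathcal D=0,\\
n=1: & \mathcal D_1=0,\\
n=0: & \mathcal D_0=0,\\
n=-1:\quad & \omega^3=k^2(\omega+2),\\
n=-2: & \omega^2+2\omega=k^2 .
\end{array}
\label{spectrum}
\end{equation}
In these polynomials $L$ takes the value (\ref{level}).

\subsection{$w\simeq\pm4k$}

At level $n$ a scalar wave has $w=0$, that is,
\[
\omega=\omega_n\equiv2n+1+\sqrt{2n^2+2n+1+k^2}.
\]
The value of $w$ on a graviton mode therefore measures the effect of its spin. Fix $\tau<1$, let $n$ and $|k|$ grow in a fixed ratio, and consider frequencies near $\omega_n$ with $|w|\le8|k|$. There $\mathcal S=(1-\tau)\omega^4[1+O(\omega^{-1})]$, and (\ref{D}) gives
\[
\mathcal D/\mathcal S=w^2-16k^2(1+\omega^{-2})+O(\omega^{-1}).
\]
This changes sign between $w=0$ and each of $w=\pm8k$. So there are real frequencies with $w\simeq4\sigma k$, for both $\sigma=\pm1$.

For these modes (\ref{uu}) gives $h=O(T/\omega^2)$, and (\ref{II}) gives $\chi=\sigma T+O(T/\omega)$. Hence $\nabla_\mp U_\pm\simeq(k\mp\sigma\omega)T$. Compare this with a plane wave $h_{ij}\propto p_ip_j$ of helicity $2\sigma$ and $k=\omega\cos\theta$. It has $p_\pm=(\cos\theta\mp\sigma)/2$, $p_z=-\sin\theta/\sqrt2$ and $\nabla_\pm\to i\omega\sin\theta/\sqrt2$, and so it obeys the same relation. The two branches are thus the two helicities.

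\medskip\noindent{\bf THE RESULT}:

For $\tau<1$, short waves of helicity $2\sigma$ satisfy
\begin{equation}
w=4\sigma k\Big(1+\frac{1}{2\omega^2}\Big)+O(\omega^{-2}).
\label{short}
\end{equation}

To compare with Ref.~\cite{RM}, note that $n$ counts orbital and spin quanta together. On weight $s$ the transverse Laplacian is $-2L+4s\omega-2s^2$, and the mean weight of the wave is $-2\sigma\cos\theta$. The mean squared wave number $K^2$ therefore obeys $\omega^2-K^2\simeq w-8\sigma k\simeq-4\sigma k$. This is $\omega\simeq K-2\sigma\Omega\cos\theta$, the Ramos-Mashhoon shift. For photons the corresponding relation $w=\pm2k$ is exact \cite{M75,MMO}. For gravitons (\ref{short}) shows a correction, whose leading term does not depend on the fluid.

\subsection{$\omega^3=k^2(\omega+2)$}

The levels $n=-2$ and $n=-1$ have $h=0$. They carry no density perturbation and do not involve $\tau$. Let $k\neq0$. The level $n=-2$ has the single normalizable root $\omega=\sqrt{k^2+1}-1$, which is a gapless wave with $\omega\simeq k^2/2$ at small $k$.

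The solution at level $n=-1$ is
\begin{equation}
U_-=y^{\omega+1}e^{-\xi y},\qquad
P_-=-\frac{ik(\omega+2)}{\omega(\omega+1)}\,(\xi y-\omega-1)\,U_- ,
\label{explicit}
\end{equation}
with all other components zero. It can be checked directly. From (\ref{ladder}),
\[
\nabla_+U_-=0,\qquad \nabla_-U_-=2i(\xi y-\omega-1)U_-,\qquad \omega\nabla_+P_-=k(\omega+2)U_- .
\]
So (\ref{uu})--(\ref{zz}) hold, and the lower signs of (\ref{pmz}) and (\ref{pmpm}) each reduce to $\omega^3=k^2(\omega+2)$.

This cubic has exactly one positive root $r$, and no root in $[-2,0]$. The relation $k^2=r^3/(r+2)$ is increasing in $r$. The other two roots are
\begin{equation}
\omega=-\frac r2\pm\frac{ir}{2}\sqrt{\frac{6-r}{2+r}} .
\label{growth}
\end{equation}
They satisfy ${\rm Re}\,\omega>-1/2$ exactly when $r<1$, that is, when $k^2<1/3$.

\medskip\noindent{\bf THE RESULT}:

For every equation of state and every $k$ with $0<k^2<1/3$, the perturbation (\ref{explicit}), with the upper sign in (\ref{growth}), is an exponentially growing mode. Its growth rate increases with $|k|$ from $0$ to the limit $\sqrt{5/12}$.

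The shear $\frac12\dot h_{ij}$ of this mode is gauge invariant, since the background shear vanishes, and it grows along the fluid lines. It has a component along the axis, so the mode lies outside the class studied in Ref.~\cite{BT}.

\subsection{$\tau=0$}

For G\"odel's original dust we can locate all the normalizable roots. The levels $n<0$ have been treated, and three cases remain.

(i) $n\ge2$. Equation (\ref{D}) becomes
\begin{equation}
\mathcal D=\omega^2(\omega^2-3)w^2+4(\omega^2+k^2)w-16k^2(\omega^2-1)^2 .
\label{dust}
\end{equation}
On the line $\omega=n+\frac12+i\eta$ we have $C=\frac14+\eta^2$ and $w=-\omega^2-k^2-2C$. Hence
\[
|w|\ge{\rm Re}(-w)=|\omega|^2+k^2+\tfrac12\equiv\lambda .
\]
Since $|\omega|^2\ge25/4$, we also have $k^2\le\lambda-27/4$ and $|\omega^2(\omega^2-3)|\ge325/16$. The identity $(\omega^2-1)^2=\omega^2(\omega^2-3)+\omega^2+1$ gives $|\omega^2-1|^2\le\frac{441}{325}|\omega^2(\omega^2-3)|$. The ratio of the last two terms of (\ref{dust}) to the first is therefore at most
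\[
\frac{64}{325}\,\frac{\lambda-1/2}{\lambda}+\frac{441}{325}\,\frac{16\lambda-108}{\lambda^2}
=1-\frac{261\lambda^2-7024\lambda+47628}{325\lambda^2}<1 .
\]
The last step holds because $7024^2<4\cdot261\cdot47628$. The first term also dominates on large semicircles.

By Rouch\'e's theorem, $\mathcal D$ has as many zeros in ${\rm Re}\,\omega>n+\frac12$ as $\omega^2(\omega^2-3)w^2$. The latter has only the double zero $\omega_n$ there. Moreover $\mathcal D>0$ at $\omega=n+\frac12$ and at large $\omega$, whereas $\mathcal D(\omega_n)=-16k^2(\omega_n^2-1)^2$. For $k\neq0$ both zeros are thus real, one on each side of $\omega_n$. For $k=0$ one zero is $\omega_n$, so the other is real as well.

(ii) $n=1$. Now
\[
\mathcal D_1=\omega v\,(\omega^3-4\omega^2-7\omega+4)-k^2(\omega^2-4)(\omega^2+1).
\]
A zero on the line $\omega=\frac32+i\eta$ requires $\Phi_1(\omega)=k^2$, where
\[
\Phi_1=\omega^2-10\omega+24+\frac{24}{5}\Big[\frac{3}{2(\omega-2)}-\frac{5}{2(\omega+2)}+\frac{\omega-3}{\omega^2+1}\Big].
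\]
We have $\Phi_1(\frac32)<0$. For $\eta\neq0$, the bound $|\omega^2+1|\ge13/4$ gives
\[
\frac{{\rm Im}\,\Phi_1}{\eta}\le-7+\frac{24}{5}\Big[\frac{10}{49}+\frac{124}{169}\Big]<0 .
\]
So no zero ever lies on the line, and the number of zeros to its right is independent of $k$.

At $k=0$ the cubic factor has one root in each of $(-2,0)$, $(0,1)$ and $(\frac32,\infty)$, and $v$ has the roots $3\pm\sqrt5$. The number is therefore two, and both zeros are real. They remain real for $k\neq0$, because $\mathcal D_1(2)=144>0$ and $\mathcal D_1(\omega_1)=-4k^2(\omega_1+1)^2(\omega_1-1)<0$.

(iii) $n=0$. Now
\[
\mathcal D_0=(\omega-2)Q-k^2(\omega+2)(\omega^2+1),\qquad Q=\omega(\omega-2)(\omega^2-3)+4 .
\]
Since $Q>0$ for $\omega\ge0$, there is no real zero in $[\frac12,2)$. In powers of $\omega-2$, the coefficients of $\mathcal D_0$ are
\[
1,\quad 6,\quad 9-k^2,\quad 2-8k^2,\quad 4-21k^2,\quad -20k^2 .
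\]
By Descartes' rule there is exactly one real zero in $[2,\infty)$.

At $k=0$, the value $Q(-1)=-2$ shows that $Q$ has two negative roots. Its four roots sum to $2$, so the other two are non-real with ${\rm Re}\,\omega>1$. Thus three zeros of $\mathcal D_0$ lie in ${\rm Re}\,\omega>\frac12$. As $|k|\to\infty$ the zeros behave as $-2$, $\pm i$ and $\pm k$, so only one remains there.

A zero on the line $\omega=\frac12+i\eta$ has $\eta\ne0$ and requires $\Phi_0(\omega)=k^2$, where
\[
\Phi_0=\omega^2-6\omega+12-\frac{48}{5(\omega+2)}+\frac{8(\omega-7)}{5(\omega^2+1)} .
\]
The condition ${\rm Im}\,\Phi_0=0$ is
\begin{equation}
320\eta^6+1008\eta^4-1732\eta^2-2795=0,
\label{kc}
\end{equation}
which has exactly one positive root $\eta^2\approx1.94$. The count can therefore change at only one value of $k^2$, namely $k_c^2=\Phi_0(\frac12+i\eta)\approx8.6$, and it must change there.

\medskip\noindent{\bf THE RESULT}:

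For dust, each level $n\ge1$ has exactly two frequencies, and both are real. The level $n=0$ has one real frequency. It also has a complex conjugate pair exactly when $|k|<k_c\approx2.9$.

\medskip\noindent{\bf THE FINAL RESULT}:

We restore $\Omega$ and put $w=\omega^2-2(2n+1)\Omega\omega+2n(n+1)\Omega^2-k^2$. The nonzero frequencies of the normalizable modes of (\ref{bg}) are given completely by (\ref{spectrum}). For $n\geq2$ they are the roots with ${\rm Re}\,\omega>(n+\frac12)\Omega$ of
\begin{equation}
\boxed{\begin{aligned}
&(w^2-16\Omega^2k^2)\Big\{(1-c_s^2)\,\omega^2(\omega^2-3\Omega^2)+c_s^2\big[\omega^2w+4\Omega^2(\omega^2+k^2)\big]\Big\}\\
&\qquad=4\Omega^4\Big\{4c_s^2k^2w-(1-c_s^2)\big[(\omega^2+k^2)w-4k^2(\omega^2+\Omega^2)\big]\Big\}.
\end{aligned}}
\end{equation}
This is the exact S-G coupling law in a uniform gravitomagnetic field. The first factor alone gives the eikonal helicity splitting, and the right-hand side contains all corrections to it. For every equation of state, the level $n=-1$ has a growing mode for each $k$ with $0<k^2<\Omega^2/3$. For dust, the only other growing modes are those of the level $n=0$ with $|k|<k_c\Omega$, where $k_c$ is fixed by (\ref{kc}).

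The G\"odel universe has no Cauchy surface, so instability here means the existence of growing normalizable modes. Normalizability matters, because the continuous spectrum $C\ge1/4$ contains growing solutions even for a scalar test field. The normalizable scalar and photon frequencies, on the other hand, are all real. The growing modes found above thus have no counterpart for those fields. We have not treated $\omega=0$, and for $c_s>0$ we have not decided which roots of the levels $n\ge0$ are real. Whether the instability (\ref{growth}) persists in a finite rotating body without closed timelike curves remains open.

\end{document}
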